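\documentclass[final,times]{elsarticle}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{remark}[theorem]{Remark}
\newenvironment{prf}[1][Proof]
  {\par\medskip\noindent\textsc{#1.}\ }{\qed\par\medskip}

\begin{document}

\begin{frontmatter}

\title{A short proof of the rational-irrational dichotomy for the NLS
on the double-bridge graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing cubic Schr\"odinger equation on a ring with two
half-lines attached. Noja, Rolando and Secchi classified its standing waves
that are periodic on the ring and nonzero on both half-lines. Continuous
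branches occur exactly when the two arcs of the ring are commensurable.
Otherwise the frequencies form two unbounded sequences, each with a cluster
point in an explicit interval, and every nonpositive number is a cluster point
for some choice of the arcs. We give a short proof of all these results, with
the same formulas and constants. One change of variable replaces the
differentiation and estimation of elliptic integrals, and one congruence
settles the vertex conditions for both signs. The last result follows from
Baire's theorem in a stronger form: for a generic ratio of the arcs, both
sequences are dense in the negative half-line.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{SEC:intro}

Standing waves of the nonlinear Schr\"odinger equation (NLS) on a metric graph
depend both on the topology of the graph and on the lengths of its edges (see
\cite{KNP} for a survey). Topology alone can forbid ground states \cite{AST},
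and a single loop already produces infinitely many branches of sign-changing
waves \cite{CFN,NPS}. Noja, Rolando and Secchi \cite{NRS} showed that on the
\emph{double-bridge graph} the arithmetic nature of the lengths matters as well.
The purpose of this paper is to give a simpler proof of their theorems.

The graph consists of a ring $\R/L\Z$ and two half-lines, attached at the points
$0$ and $L_1$, where $0<L_1\le L/2$. We put $\alpha=L_1/L$. A standing wave
$e^{-i\omega t}u$ of the focusing cubic NLS with real profile $u$ is given by an
$H^2$ solution of
\begin{equation}\label{ode}
-u''-u^3=\omega u
\end{equation}
on each edge, subject to the Kirchhoff conditions: at each vertex $u$ is
continuous and its outgoing derivatives add up to zero. As in \cite{NRS}, we
require that $u$ be nontrivial on both half-lines and that its restriction to
the ring lie in
\[
H^2_{\mathrm{per}}([0,L])=\{u\in H^2([0,L]): u(0)=u(L),\ u'(0)=u'(L)\}
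\]
(waves without the second property are studied in \cite{NRS2}). Then $\omega<0$
and the tails leave the vertices with zero slope, so they are the half-solitons
$\pm\sqrt{2|\omega|}\sech(\sqrt{|\omega|}\,x)$. Up to a global sign, what
remains is the problem
\begin{equation}
\left\{
\begin{array}{l}
-u''-u^3=\omega u,\qquad u\in H^2_{\mathrm{per}}([0,L]),\quad \omega<0,\\[4pt]
u(0)=\pm u(L_1)=\sqrt{2|\omega|}.
\end{array}\right.
\tag*{$(P_\pm)$}
\end{equation}

To write down its solutions, for $k\in J:=(1/\sqrt2,1)$ we set
\[
K(k)=\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}},\qquad
H(k)=\int_{\sqrt{2k^2-1}/k}^1\frac{dt}{\sqrt{(1-t^2)(1-k^2(1-t^2))}},
\]
and, following \cite{NRS},
\[
S(k)=4\sqrt{2k^2-1}\,K(k),\qquad \varphi(k)=\frac{H(k)}{K(k)},\qquad
G=S\circ\varphi^{-1}.
\]
Since $K$ increases to $+\infty$, the map $S$ is an increasing homeomorphism of
$J$ onto $(0,+\infty)$. Lemma \ref{LEM:G} will show that $G$ is well defined on
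$(0,1)$. For $n\in\N$ and $\omega<0$ let
$k=k_{n,\omega}:=S^{-1}(L\sqrt{|\omega|}/n)$ and
\[
c_{n,\omega}(x)=\sqrt{\frac{2|\omega|k^2}{2k^2-1}}\,
\cn\left(\sqrt{\frac{|\omega|}{2k^2-1}}\,x;k\right),\qquad
\gamma_{n,\omega}=\sqrt{\frac{2k^2-1}{|\omega|}}\,H(k),
\]
where $\cn$ is the Jacobi cnoidal function. Finally, let
$r_n=n\alpha-[n\alpha+\frac12]$. If $2n\alpha\notin\Z$, then $0<2|r_n|<1$ and we
define
\begin{align*}
\omega_n^+&=-\frac{n^2}{L^2}\,G(2|r_n|)^2, &
s_n^+&=\frac{L}{2n}\,r_n,\\
\omega_n^-&=-\frac{n^2}{L^2}\,G(1-2|r_n|)^2, &
s_n^-&=\frac{L}{2n}\left(|r_n|-\frac12\right)\sgn(r_n),
\end{align*}
and $u_n^\pm(x)=c_{n,\omega_n^\pm}(x-s_n^\pm)$.

The dichotomy is expressed by the following two theorems.

\begin{theorem}[\cite{NRS}]\label{thm1}
If $\alpha$ is irrational, the solution set of $(P_\pm)$ is the countably
infinite set $\{(\omega_n^\pm,u_n^\pm):n\in\N\}$.
\end{theorem}

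\begin{theorem}[\cite{NRS}]\label{thmQ}
Let $\alpha=p/q$ in lowest terms. Put $q_0=q$ if $q$ is odd and $q_0=q/2$ if $q$
is even. The solution set of $(P_\pm)$ consists of the pairs
$(\omega_n^\pm,u_n^\pm)$ with $n\in\N\setminus q_0\N$, together with the two
branches
\begin{equation}\label{branches}
\{(\omega,c_{n,\omega}(\,\cdot+\gamma_{n,\omega})):\omega<0\},\qquad
\{(\omega,c_{n,\omega}(\,\cdot-\gamma_{n,\omega})):\omega<0\}
\end{equation}
for each of the following values of $n$:
\begin{itemize}
\item for $(P_+)$, all $n\in q\N$;
\item for $(P_-)$, all odd multiples of $q/2$ if $q$ is even, and none if $q$ is
odd.
\end{itemize}
\end{theorem}

The third theorem describes the frequencies in the irrational case. We write
$K_0=K(1/\sqrt2)$.

\begin{theorem}[\cite{NRS}]\label{thm2}
If $\alpha$ is irrational, each sequence $\{\omega_n^\pm\}$ is unbounded below
and has a cluster point in $I^\pm$, where
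\[
I^+=\left[-\frac{K_0^4}{L^2},0\right],\qquad
I^-=\left[-\frac{16K_0^4}{5L^2},0\right].
\]
\end{theorem}

The last theorem of \cite{NRS} says that any given $\omega_0\le0$ is a cluster
point of $\{\omega_n^+\}$ for some $\alpha$ depending on $\omega_0$. Our argument
shows that a single $\alpha$ works for all $\omega_0$ and for both signs.

\begin{theorem}\label{thm3}
Fix $L>0$. There is a dense $G_\delta$ set of irrational numbers
$\alpha\in(0,1/2)$ for which every $\omega_0\le0$ is a cluster point of both
$\{\omega_n^+\}$ and $\{\omega_n^-\}$.
\end{theorem}

The only earlier proof known to us is the one in \cite{NRS}. We keep from it the
description of the solutions through $S$ and $\varphi$, and the idea of reducing
Theorem \ref{thm2} to Diophantine approximation. The simplifications are as
follows.
\begin{itemize}
\item In \cite{NRS} the monotonicity of $\varphi$ is obtained by differentiating
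$H$ and bounding two competing terms, and the asymptotics of $G$ require a second
computation with $H'$ and $K'$. We write $H$ and $K$ as integrals of the
\emph{same} function over nested intervals, and read off both facts without
differentiating (Lemma \ref{LEM:G}).
\item At height $\sqrt{2|\omega|}$ the energy of \eqref{ode} is a square, so
dnoidal waves never enter (Lemma \ref{LEM:orbit}). The use of energy levels is
standard in this subject, see \cite{NPS,KNP}. A single congruence then replaces
the enumeration of preimages, carried out in \cite{NRS} separately for $(P_+)$
and $(P_-)$ (Lemma \ref{LEM:match}).
\item For Theorem \ref{thm2}, \cite{NRS} invokes theorems of Dirichlet, Weyl,
Minkowski and Hurwitz. We use the triangle inequality and two classical bounds,
which we derive together from one identity (Lemma \ref{LEM:dio}).
\item The construction of $\alpha$ by blocks of binary digits is replaced by a
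routine category argument (cf.\ \cite{Oxtoby}), which needs no asymptotics.
\end{itemize}

We end with the notation and the textbook facts to be used.
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $[t]$ is the floor of $t$, and $\|t\|$ is the distance
from $t$ to $\Z$.
\item The function $v=\cn(\,\cdot\,;k)$ solves $v''=(2k^2-1)v-2k^2v^3$ with
$v(0)=1$. It is even, decreases strictly on $[0,2K]$, and satisfies
$v(y+2K)=-v(y)$. The integral formula for its inverse gives
$v(H)=\sqrt{2k^2-1}/k$. See \cite[Chapter 22]{NIST}.
\item An irrational $\alpha$ has infinitely many continued fraction convergents.
Two consecutive ones $p/q$, $p'/q'$ with $q<q'$ satisfy $|pq'-p'q|=1$. The errors
$q\alpha-p$ and $q'\alpha-p'$ have opposite signs, and the second is smaller in
absolute value. See \cite[Chapter I]{Cassels}.
\end{itemize}

\section{Proof of Theorems \ref{thm1} and \ref{thmQ}}\label{SEC:pf1}

The first lemma contains all that we need about elliptic integrals.

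\begin{lemma}\label{LEM:G}
The map $\varphi$ is a decreasing homeomorphism of $J$ onto $(0,1)$. Hence $G$ is
a decreasing homeomorphism of $(0,1)$ onto $(0,+\infty)$. Moreover
\begin{equation}\label{asym}
\lim_{t\to0^+}\frac{G(1-t)}{t}=2K_0^2.
\end{equation}
\end{lemma}

\begin{prf}
Let $k'=\sqrt{1-k^2}$, so that $k'<k$. Substituting $z=kt$ in $K$ and
$z=k\sqrt{1-t^2}$ in $H$, we get
\[
K=\int_0^{k}\frac{dz}{\sqrt{(k^2-z^2)(1-z^2)}},\qquad
H=\int_0^{k'}\frac{dz}{\sqrt{(k^2-z^2)(1-z^2)}}.
\]
As $k$ grows, both the integrand and $k'$ decrease, so $H$ decreases. Since $K$
increases to $+\infty$, the continuous function $\varphi$ decreases strictly to
$0$.

Next, $\int_{k'}^k z(k^2-z^2)^{-1/2}dz=\sqrt{2k^2-1}$. By the mean value theorem
for integrals there is therefore $\zeta\in[k',k]$ with
\[
K-H=\frac{\sqrt{2k^2-1}}{\zeta\sqrt{1-\zeta^2}},\qquad\text{that is,}\qquad
\frac{S}{1-\varphi}=4K^2\zeta\sqrt{1-\zeta^2}.
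\]
As $k\to1/\sqrt2$ we have $\zeta\to1/\sqrt2$, so $S/(1-\varphi)\to2K_0^2$. Since
$S\to0$, this proves both $\varphi\to1$ and \eqref{asym}.
\end{prf}

We now impose the conditions at the two vertices, one at a time.

\begin{lemma}\label{LEM:orbit}
Let $\omega<0$. The solutions $u\in H^2_{\mathrm{per}}([0,L])$ of \eqref{ode}
with $u(0)=\sqrt{2|\omega|}$ are exactly the functions
\begin{equation}\label{candidates}
u=c_{n,\omega}(\,\cdot-s),\qquad n\in\N,\qquad
|s|=\gamma_{n,\omega}=\frac{L}{4n}\,\varphi(k_{n,\omega}).
\end{equation}
The minimal period of such a function is $L/n$.
\end{lemma}

\begin{prf}
The energy $E(u)=(u')^2+\omega u^2+u^4/2$ is constant along solutions of
\eqref{ode}. For $k\in J$ put $\mu=\sqrt{|\omega|/(2k^2-1)}$. Then
$c(x)=\sqrt2\,k\mu\cn(\mu x;k)$ is an even solution of \eqref{ode} with minimal
period $T=4K/\mu=S(k)/\sqrt{|\omega|}$. It takes the value $\sqrt{2|\omega|}$ at
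$\pm\gamma$, where $\gamma=H/\mu=T\varphi(k)/4$. Its energy, computed at $x=0$,
is
\[
E(c)=\frac{\omega^2}{2}\left(\frac{1}{(2k^2-1)^2}-1\right),
\]
which takes every positive value as $k$ runs through $J$.

Now let $u$ solve \eqref{ode} with $u(0)=\sqrt{2|\omega|}$, so that
$E(u)=u'(0)^2$. If $u'(0)=0$, uniqueness for the Cauchy problem gives
$u=\sqrt{2|\omega|}\sech(\sqrt{|\omega|}\,x)$, and $u(L)\ne u(0)$. Otherwise
choose $k$ with $E(c)=u'(0)^2$. The slopes of $c$ at $\gamma$ and $-\gamma$ are
opposite and have square $E(c)$, so one of them is $u'(0)$. By uniqueness again,
$u=c(\,\cdot-s)$ with $|s|=\gamma$. Finally, such a translate lies in
$H^2_{\mathrm{per}}([0,L])$ if and only if $T=L/n$ for some $n\in\N$, that is,
$k=k_{n,\omega}$.
\end{prf}

To treat both signs together, put $\beta^+=0$, $\beta^-=1/2$, and let
$\rho_n^\pm$ be the number in $[-1/2,1/2)$ congruent to $n\alpha-\beta^\pm$
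modulo $1$. If $2n\alpha\notin\Z$, then $\rho_n^+=r_n$ and
$\rho_n^-=r_n-\frac12\sgn(r_n)$, so the definitions of Section \ref{SEC:intro}
become
\begin{equation}\label{unified}
\sqrt{|\omega_n^\pm|}=\frac nL\,G(2|\rho_n^\pm|),\qquad
s_n^\pm=\frac{L}{2n}\,\rho_n^\pm.
\end{equation}

\begin{lemma}\label{LEM:match}
The function \eqref{candidates} solves $(P_\pm)$ if and only if $\rho_n^\pm=0$ or
$\rho_n^\pm=2ns/L$.
\end{lemma}

\begin{prf}
Write $c=c_{n,\omega}$ and $T=L/n$. We have $\pm c(x)=c(x-\beta^\pm T)$, and
$c(x)=c(y)$ exactly when $x\equiv y$ or $x\equiv-y$ modulo $T$. Hence the
condition $\pm u(L_1)=u(0)$ means that $L_1-s-\beta^\pm T$ is congruent to $-s$
or to $s$ modulo $T$. Adding $s$ and dividing by $T$, we obtain
\[
\rho_n^\pm\equiv0\quad\text{or}\quad \rho_n^\pm\equiv 2ns/L\pmod 1.
\]
Since $|2ns/L|=\varphi(k_{n,\omega})/2<1/2$, all these numbers lie in
$[-1/2,1/2)$, so the congruences are equalities.
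\end{prf}

\begin{prf}[Proof of Theorems \ref{thm1} and \ref{thmQ}]
Fix $n$ and the sign. The first alternative of Lemma \ref{LEM:match} says that
$n\alpha-\beta^\pm\in\Z$. It involves neither $\omega$ nor $s$, and so gives the
two branches \eqref{branches}. By \eqref{candidates}, the second alternative
amounts to
\[
s=\frac{L}{2n}\,\rho_n^\pm,\qquad \varphi(k_{n,\omega})=2|\rho_n^\pm|.
\]
By Lemma \ref{LEM:G} this system is solvable if and only if $0<2|\rho_n^\pm|<1$,
that is, $2n\alpha\notin\Z$. In that case \eqref{unified} shows that its only
solution is $\omega=\omega_n^\pm$, $s=s_n^\pm$.

For irrational $\alpha$ we thus have exactly one solution for each $n$. These
solutions are distinct because their minimal periods are. For $\alpha=p/q$ it
remains to note that $2n\alpha\in\Z$ means $q_0\mid n$, and $n\alpha\in\Z$ means
$q\mid n$. Consequently $n\alpha-\frac12\in\Z$ means that $q$ is even and $n$ is
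an odd multiple of $q/2$.
\end{prf}

\section{Proof of Theorem \ref{thm2}}\label{SEC:pf2}

In this section $\alpha$ is irrational. We set
\[
\delta_n^+=\|n\alpha-\tfrac12\|,\qquad \delta_n^-=\|n\alpha\|.
\]
Since $\|t\|+\|t-\frac12\|=\frac12$ for all real $t$, we have
$|\rho_n^\pm|=\frac12-\delta_n^\pm$, and \eqref{unified} reads
\begin{equation}\label{freq}
\sqrt{|\omega_n^\pm|}=\frac nL\,G(1-2\delta_n^\pm).
\end{equation}

\begin{lemma}\label{LEM:dio}
One has $\liminf n\delta_n^-\le1/\sqrt5$ and $\liminf n\delta_n^+\le1/4$.
\end{lemma}

\begin{prf}
Take consecutive convergents $p/q$, $p'/q'$ of $\alpha$ with $q<q'$, and put
$x=|q\alpha-p|$, $y=|q'\alpha-p'|$. Then $0<y<x$ and $q'x+qy=|pq'-p'q|=1$. The
four fractions
\[
\frac PQ=\frac pq,\quad\frac{p'}{q'},\quad\frac{p'+p}{q'+q},\quad
\frac{p'-p}{q'-q}
\]
are in lowest terms, and the corresponding values of $Q|Q\alpha-P|$ are
\[
A=qx,\qquad B=q'y,\qquad C=(q'+q)(x-y),\qquad D=(q'-q)(x+y).
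\]
In each case $0<|Q\alpha-P|<2x<2/q'$, so all four denominators tend to infinity
with $q'$. Since $C+D=2(q'x-qy)$, we have
\begin{equation}\label{disc}
4AB+\left(\frac{C+D}{2}\right)^2=(q'x+qy)^2=1.
\end{equation}
Hence $5\min(A,B,C,D)^2\le1$, which proves the first bound.

For the second, note that $A,B<q'x<1$, and that $\min(C,D)<1$ by \eqref{disc}.
Either one of $q,q'$ is even, or both $q'+q$ and $q'-q$ are. So one of the four
fractions has $Q=2n$ even, $P$ odd and $Q|Q\alpha-P|<1$. For this fraction
$n\delta_n^+\le n|n\alpha-P/2|<1/4$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm2}]
Fix the sign and drop it from the notation. The triangle inequality gives
$\delta_n+\delta_{n+1}\ge\|\alpha\|=\alpha$. Thus $2\delta_n\ge\alpha$ for
infinitely many $n$, and for these \eqref{freq} yields
$\sqrt{|\omega_n|}\ge nG(1-\alpha)/L$. So $\{\omega_n\}$ is unbounded below.

Now let $\ell=\liminf n\delta_n$, which is finite by Lemma \ref{LEM:dio}. Along a
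subsequence with $n\delta_n\to\ell$ we have $\delta_n\to0$, so \eqref{freq} and
\eqref{asym} give
\[
\sqrt{|\omega_n|}=\frac{2n\delta_n}{L}\cdot\frac{G(1-2\delta_n)}{2\delta_n}
\longrightarrow\frac{4K_0^2\ell}{L}.
\]
Hence $-16K_0^4\ell^2/L^2$ is a cluster point. It lies in $I^\pm$ by Lemma
\ref{LEM:dio}.
\end{prf}

\begin{remark}
Lemma \ref{LEM:dio} is classical, and its proof is included only to keep the
paper self-contained. The first bound is due to Hurwitz \cite{Hurwitz}. The
second is a case of Minkowski's inhomogeneous approximation theorem, and also
follows from Scott's theorem on fractions of prescribed parity \cite{Scott}; see
\cite{KM} for the use of continued fractions in such questions. Identity
\eqref{disc} expresses the discriminant of a binary quadratic form through four
of its values, in the spirit of Markov's theory \cite[Chapter II]{Cassels}.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{SEC:pf3}

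We keep $L$ fixed and regard $\omega_n^\pm$ as a function of $\alpha$, defined on
the union of the intervals
\[
\left(\frac{j}{2n},\frac{j+1}{2n}\right),\qquad j=0,\dots,n-1.
\]
On each of them $2|\rho_n^\pm|=2\|n\alpha-\beta^\pm\|$ is an affine function with
range $(0,1)$. By \eqref{unified} and Lemma \ref{LEM:G}, $\omega_n^\pm$ therefore
maps each of them continuously \emph{onto} $(-\infty,0)$.

It follows that, for every nonempty open interval $U\subset(-\infty,0)$, the set
\[
\mathcal O_U^\pm=\bigcup_{n\in\N}(\omega_n^\pm)^{-1}(U)
\]
is open and meets all the intervals above, for all $n$. So it is dense in
$(0,1/2)$. Intersect the sets $\mathcal O_U^\pm$, over both signs and all $U$
with rational endpoints, and remove the countably many rational points. By
Baire's theorem the result is a dense $G_\delta$ subset of $(0,1/2)$. For
$\alpha$ in this set, both sequences $\{\omega_n^\pm\}$ are dense in
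$(-\infty,0)$. Every neighbourhood of any $\omega_0\le0$ then contains infinitely
many terms of each sequence, which proves the theorem. \qed

\end{document}
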